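\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\title{The Kneser--Poulsen conjecture for balls of small multiplicity\\ and for uniform contractions
\footnote{2020 Mathematics Subject Classification: 52A38, 52A40, 52C17.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Kneser--Poulsen conjecture asserts that contracting the centers of finitely many balls in $\Ee^d$ cannot increase the volume of their union. We prove it for any number of balls, any radii and any contraction, provided that the contracted balls, enlarged by $\eps$ times the largest radius, cover no point more than $c(\eps)d$ times. It follows that in all sufficiently high dimensions the conjecture holds for every contraction of a family of unit balls whose centers are initially at least $1.7$ apart. We also prove the conjecture for uniform contractions of congruent balls in all sufficiently high dimensions, with no condition on the radius or on the number $N$ of the balls. This settles the case of uniform contractions for all but finitely many pairs $(d,N)$.
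\end{abstract}

\section{Introduction}\label{sec:intro}

We work in the Euclidean space $\Ee^d$, $d>1$, with norm $|\cdot|$. We write $\B[\x,r]$ for the closed ball of radius $r$ about $\x$, $V_k(\cdot)$ for $k$-dimensional volume, and $\omega_k$ for the volume of the $k$-dimensional unit ball. Point sets are labeled by $[N]:=\{1,\dots,N\}$, and $t_+:=\max\{t,0\}$.

\begin{definition}
The set $Q=\{\q_1,\dots,\q_N\}\subset\Ee^d$ is a contraction of $P=\{\p_1,\dots,\p_N\}\subset\Ee^d$ if $|\q_i-\q_j|\le|\p_i-\p_j|$ for all $i,j\in[N]$.
\end{definition}

According to the Kneser--Poulsen conjecture, every contraction satisfies
\begin{equation}\label{KP}
V_d\Big(\bigcup_{i=1}^N\B[\q_i,r_i]\Big)\le V_d\Big(\bigcup_{i=1}^N\B[\p_i,r_i]\Big)
\end{equation}
for all radii $r_1,\dots,r_N>0$. Poulsen \cite{Po} and Kneser \cite{Kn} posed the problem for congruent balls. Csik\'os \cite{Cs} proved (\ref{KP}) for continuous contractions, and Bezdek and Connelly \cite{BeCo} proved it for $d=2$ and for $N\le d+3$. The latter bound was recently raised to $d+4$ by Wu and Peng \cite{WuPe} and to $d+5$ by Arman, Bondarenko, Prymak, and Radchenko \cite{ABPR}. The result closest to our first theorem is due to Gorbovickis \cite{Go}. It allows any $N$ and any contraction, but requires that the intersection of any two contracted balls meet at most $d+1$ of the others. We count instead the balls that come close to a single point.

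\begin{definition}
The multiplicity of a finite family of balls is the largest number of its members that have a common point.
\end{definition}

\begin{theorem}\label{main}
Let $Q$ be a contraction of $P$ in $\Ee^d$, let $0<r_1,\dots,r_N\le r$, and let $0<\eps\le1$. If the multiplicity $m$ of the balls $\B[\q_i,r_i+\eps r]$, $i\in[N]$, satisfies
\begin{equation}\label{hyp}
m\le\frac{\eps^2d}{400\ln(15/\eps)},
\end{equation}
then (\ref{KP}) holds.
\end{theorem}

The hypothesis permits arbitrarily deep overlaps, and it permits the intersection of two balls to meet exponentially many other balls. For example, unit balls whose centers are at least $1.5$ apart satisfy it for large $d$, although a segment of length $1.5$ can be a common side of exponentially many regular triangles whose vertices are at least $1.5$ apart. For congruent balls we deduce the following. Note that part (ii) assumes nothing about the contraction.

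\begin{theorem}\label{sep}
Let $Q$ be a contraction of $P$ in $\Ee^d$, where $N$ is arbitrary, and let $r_1=\dots=r_N=r$.
\begin{itemize}
\item[(i)] For every $\lambda>\sqrt2$ there is a $d(\lambda)$ such that (\ref{KP}) holds if $d\ge d(\lambda)$ and $|\q_i-\q_j|\ge\lambda r$ for all $i\ne j$.
\item[(ii)] There is an absolute constant $d_1$ such that (\ref{KP}) holds if $d\ge d_1$ and $|\p_i-\p_j|\ge1.7\,r$ for all $i\ne j$.
\end{itemize}
\end{theorem}

Our last result concerns a class of contractions introduced by Bezdek and Nasz\'odi \cite{BeNa}.

\begin{definition}
The set $Q$ is a uniform contraction of $P$ with separating value $\lambda>0$ if $|\q_i-\q_j|\le\lambda\le|\p_i-\p_j|$ for all $i\ne j$.
\end{definition}

Uniform contractions of congruent balls were treated in \cite{BeNa,Be17,Be20,Be26} for $N$ exponentially large in $d$. In particular, Bezdek \cite{Be17} handled intersections by means of his inequality for $r$-dual sets, and he proved (\ref{KP}) for $N\ge2^d$ in \cite{Be20}. For intersections, the restriction on $N$ was removed in \cite{ABPR}. For unions, which are the subject of the original conjecture, the same paper proves (\ref{KP}) for all $d$ and $N$ when the common radius satisfies $r^2\ge\frac{N-1}{2N}\lambda^2$, and leaves smaller radii open. We remove the condition on the radius in high dimensions.

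\begin{theorem}\label{unif}
There is an absolute constant $d_2$ with the following property. If $d\ge d_2$, $N\ge1$, and $Q$ is a uniform contraction of $P$ in $\Ee^d$, then (\ref{KP}) holds with $r_1=\dots=r_N=r$ for every $r>0$.
\end{theorem}

Together with \cite{Be20}, Theorem~\ref{unif} leaves only finitely many pairs $(d,N)$ undecided. All three theorems are statements about high dimensions, and we have not tried to optimize the constants. They do not decide the general conjecture in any dimension $d>2$. The next three sections contain the proofs.

\section{Proof of Theorem~\ref{main}}

We move the centers along the standard path in $\Ee^{2d}$ used by Alexander \cite{Al} and by Bezdek and Connelly \cite{BeCo}. Along this path we follow each term of the inclusion--exclusion formula, measuring it always in dimension $d$. The derivative of the sum involves an alternating sum for each pair of centers, and our task is to show that these alternating sums are nonnegative. We use three known results.

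\smallskip
\noindent\emph{Kirszbraun's theorem} \cite{Ki}. A $1$-Lipschitz map from a subset of one Euclidean space into another has a $1$-Lipschitz extension to the whole space.

\smallskip
\noindent\emph{Gromov's theorem} \cite{Gr}. Contracting the centers of at most $d+1$ balls of arbitrary radii in $\Ee^d$ does not decrease the volume of their intersection.

\smallskip
\noindent\emph{Csik\'os's formula} (\cite{Cs}; see \cite{BeCo} for intersections). Let the distinct centers $\z_k(s)\in\Ee^d$ move smoothly, and put $\pi_k(\x):=|\x-\z_k|^2-r_k^2$ and $d_{ij}:=|\z_i-\z_j|$. At any time at which no three of the balls have a common radical hyperplane,
\[
\frac{d}{ds}V_d\Big(\bigcap_k\B[\z_k,r_k]\Big)=-\sum_{i<j}d_{ij}'\,V_{d-1}\big(\{\x\ |\ \pi_k(\x)\le\pi_i(\x)=\pi_j(\x)\le0\ \text{for all }k\}\big).
\]

We may assume that $r=1$. Put $\eta:=\eps^2/100$. Since $2/\eta\le(15/\eps)^2$, condition (\ref{hyp}) gives
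\begin{equation}\label{const}
2m\le d\qquad\text{and}\qquad(2/\eta)^{2m}(1-\eta)^d\le1.
\end{equation}
If $\p_i=\p_j$, then $\q_i=\q_j$, and the smaller of the two balls can be deleted. So we may assume that the $\p_i$ are distinct. For $0\le s\le1$ let
\[
\z_k=\z_k(s):=(\sqrt{1-s}\,\q_k,\sqrt s\,\p_k)\in\Ee^{2d},
\]
and define $\pi_k:\Ee^{2d}\to\mathbb{R}$ and $d_{ij}$ as above. Then $d_{ij}^2=(1-s)|\q_i-\q_j|^2+s|\p_i-\p_j|^2$ is nondecreasing in $s$. Hence for each $s$ Kirszbraun's theorem provides a $1$-Lipschitz map
\[
T:\Ee^{2d}\to\Ee^d\quad\text{with}\quad T\z_k=\q_k\ \text{ for all }k\in[N].
\]
In particular, the balls $\B[\z_k,r_k]\subset\Ee^{2d}$ have multiplicity at most $m$.

For a nonempty $\sigma\subseteq[N]$ with $|\sigma|\le d+1$, choose a $d$-dimensional flat $E\subset\Ee^{2d}$ containing all $\z_k$, $k\in\sigma$. For distinct $i,j\in\sigma$ let
\begin{align*}
v_\sigma(s)&:=V_d\big(\{\x\in E\ |\ \pi_k(\x)\le0\text{ for all }k\in\sigma\}\big),\\
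w^{ij}_\sigma(s)&:=V_{d-1}\big(\{\x\in E\ |\ \pi_k(\x)\le\pi_i(\x)=\pi_j(\x)\le0\text{ for all }k\in\sigma\}\big)\qquad(0<s<1).
\end{align*}
Any two choices of $E$ are related by an isometry fixing these centers, so the two quantities do not depend on $E$. Both vanish if $|\sigma|>m$. Finally, let
\[
U(s):=\sum_{1\le|\sigma|\le m}(-1)^{|\sigma|-1}v_\sigma(s),\qquad
W_{ij}(s):=\sum_{\sigma\supseteq\{i,j\},\ |\sigma|\le m}(-1)^{|\sigma|}w_\sigma^{ij}(s).
\]
By inclusion--exclusion, $U(0)$ is the left side of (\ref{KP}) and $U(1)$ is the right side.

\begin{lemma}\label{deriv}
The function $U$ is continuous on $[0,1]$. For almost every choice of the radii,
\[
U'(s)=\sum_{i<j}d_{ij}'(s)W_{ij}(s)
\]
holds for all but finitely many $s\in(0,1)$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and $l\in\sigma$. The Gram matrix of the vectors $\z_k-\z_l$, $k\in\sigma\setminus\{l\}$, is a convex combination $(1-s)G_0+sG_1$ of two positive semidefinite matrices of order at most $d$. Its kernel is constant on $(0,1)$, so its square root is continuous on $[0,1]$ and smooth on $(0,1)$. The origin and the columns of the square root form a motion in $\Ee^d$ that is congruent to $\{\z_k(s)\ |\ k\in\sigma\}$ at every time. Thus $v_\sigma$ is continuous, and Csik\'os's formula gives $v_\sigma'=-\sum_{\{i,j\}\subseteq\sigma}d_{ij}'w_\sigma^{ij}$ whenever no three balls have a common radical hyperplane. Summing over $\sigma$ yields the stated formula at all such times.

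Three balls have a common radical hyperplane only if their centers satisfy a nontrivial relation $\sum c_k\z_k=\mathbf 0$, $\sum c_k=0$, with $\sum c_k(|\z_k|^2-r_k^2)=0$. The relation is unique up to a factor and does not depend on $s\in(0,1)$. The last sum is an affine function of $s$, and for almost every choice of the radii it is not identically zero. So each triple excludes at most one value of $s$.
\end{proof}

The next lemma says that the balls staying away from a point cover little of any ball about that point, no matter how many of them there are.

\begin{lemma}\label{far}
Let $\y\in\Ee^d$, $b>0$, and let $J\subseteq[N]$ be such that $|\y-\q_k|\ge r_k+\frac\eps2$ for all $k\in J$. Then
\[
V_d\Big(\B[\y,b]\cap\bigcup_{k\in J}\B[\q_k,r_k+\eta]\Big)\le m\,\omega_d\Big(b^2-\frac{\eps^2}{16}\Big)_+^{d/2}.
\]
\end{lemma}

\begin{proof}
Take $\y$ as the origin. For $k\in J$ let $\e_k:=\q_k/|\q_k|$ and $C_k:=\B[\y,b]\cap\B[\q_k,r_k+\eta]$. Every $\uu\in C_k$ satisfies $\langle\uu,\e_k\rangle\ge\frac\eps2-\eta\ge\frac\eps4$, and therefore $|\uu-\frac\eps4\e_k|^2\le b^2-\frac{\eps^2}{16}$. Thus all the translates $C_k-\frac\eps4\e_k$ lie in one ball of volume $\omega_d(b^2-\eps^2/16)_+^{d/2}$. Since $C_k-\frac\eps4\e_k\subseteq\B[\q_k,r_k+\eps]$, no point belongs to more than $m$ of them. Hence $\sum_kV_d(C_k)$ is at most $m$ times that volume.
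\end{proof}

If all the centers $\z_k$ were in one $d$-dimensional flat, then $W_{ij}$ would be the volume of a wall between two truncated power cells. In general it is only a signed sum. The main step of the proof is that it is still nonnegative.

\begin{lemma}\label{core}
We have $W_{ij}(s)\ge0$ for all $i\ne j$ and $0<s<1$.
\end{lemma}

\begin{proof}
Fix $i,j,s$. We may assume that the compact convex set $D:=\{\x\in\Ee^{2d}\ |\ \pi_i(\x)=\pi_j(\x)\le0\}$ is nonempty, since otherwise $W_{ij}=0$. The differences $\pi_i-\pi_k$ are affine, so $g:=\max_{k\in[N]}(\pi_i-\pi_k)$ is convex and nonnegative. Among the points of $D$ at which $g$ is smallest, let $\x_0$ be one at which $\pi_i$ is smallest. Put
\[
I:=\{k\in[N]\ |\ |T\x_0-\q_k|\le r_k+\eps\}.
\]
Then $|I|\le m$, and $I$ contains every $k$ with $\pi_k(\x_0)\le0$. In particular, $i,j\in I$.

Below, $\tau$ ranges over the subsets of $[N]\setminus I$ with at most $m$ elements. By (\ref{const}) there is a $d$-dimensional flat $E_\tau$ containing all $\z_k$, $k\in I\cup\tau$. Let
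\[
u(\tau):=V_{d-1}\big(\{\x\in D\cap E_\tau\ |\ \pi_k(\x)>\pi_i(\x)\text{ for }k\in I\setminus\{i,j\},\ \ \pi_k(\x)\le\pi_i(\x)\text{ for }k\in\tau\}\big).
\]
Inclusion--exclusion inside $E_\tau$ gives $u(\tau)=\sum_{\{i,j\}\subseteq\sigma\subseteq I}(-1)^{|\sigma|}w^{ij}_{\sigma\cup\tau}$. The terms with $|\sigma\cup\tau|>m$ vanish, so
\begin{equation}\label{split}
W_{ij}=\sum_\tau(-1)^{|\tau|}u(\tau)\ \ge\ u(\emptyset)-\sum_{\tau\ne\emptyset}u(\tau).
\end{equation}

\underline{\it Case 1:} $g(\x_0)>0$. Let $I_0$ be the set of indices attaining the maximum that defines $g(\x_0)$. For $k\in I_0$ we have $\pi_k(\x_0)<\pi_i(\x_0)\le0$, so $I_0\subseteq I\setminus\{i,j\}$. The convex function $\max_{k\in I_0}(\pi_i-\pi_k)$ agrees with $g$ near $\x_0$. Hence it attains its minimum over $D$ at $\x_0$, and it is positive on $D$. All the sets defining the numbers $u(\tau)$ are therefore empty, and $W_{ij}=0$.

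\underline{\it Case 2:} $g(\x_0)=0$. Consider the convex set
\[
\widetilde F:=\{\x\in D\ |\ \pi_k(\x)\ge\pi_i(\x)\text{ for all }k\in I\}.
\]
For $k\notin I$ we have $\pi_k(\x_0)>0\ge\pi_i(\x_0)$. So $\widetilde F$ agrees with $\{\x\in D\ |\ g(\x)=0\}$ near $\x_0$, and by convexity $\x_0$ minimizes $\pi_i$ on all of $\widetilde F$. In other words, $\x_0$ is the point of $\widetilde F$ nearest to $\z_i$. Writing $a(\x):=\sqrt{-\pi_i(\x)}$ and $a_0:=a(\x_0)\le1$, we obtain
\begin{equation}\label{decay}
a(\x)^2\le a_0^2-|\x-\x_0|^2\qquad\text{for all }\x\in\widetilde F.
\end{equation}

Let $A$ be the affine hull of $\{\z_k\ |\ k\in I\}$ and let $n:=\dim A$, so that $1\le n<m$. Orthogonal projection onto $A$ lowers all $\pi_k$, $k\in I$, by the squared distance from $A$. Hence it maps $\widetilde F$ into itself, and $\x_0\in A$. The convex set
\[
F:=\{\x\in D\cap A\ |\ \pi_k(\x)>\pi_i(\x)\text{ for all }k\in I\setminus\{i,j\}\}
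\]
lies in the $(n-1)$-dimensional flat $A\cap\{\pi_i=\pi_j\}$. We integrate over $F$ with respect to $V_{n-1}$, which is counting measure if $n=1$. By Fubini's theorem,
\begin{equation}\label{fub}
u(\tau)=\int_FV_{d-n}\big(S_\tau(\x)\big)\,d\x,
\end{equation}
where $S_\tau(\x)$ consists of the points $\y\in E_\tau$ such that $\y-\x$ is orthogonal to $A$, $|\y-\x|\le a(\x)$, and $\pi_k(\y)\le\pi_i(\y)$ for all $k\in\tau$.

We first bound $u(\emptyset)$ from below. The set $S_\emptyset(\x)$ is a $(d-n)$-dimensional ball of radius $a(\x)$. Since $\x_0\in\widetilde F\cap A$, the set $\x_0+\eta(F-\x_0)$ is contained in $F$. On this set $a^2\ge(1-\eta)a_0^2$, because $a^2=-\pi_i$ is concave and nonnegative on $\widetilde F$. As $(1-\eta)a_0^2\le1$, it follows that
\begin{equation}\label{lower}
u(\emptyset)\ge\omega_{d-n}\,\eta^{n-1}(1-\eta)^{d/2}a_0^d\,V_{n-1}(F).
\end{equation}

Next we bound the other terms by transferring them to the contracted configuration. Fix $\x\in F$ and put $b:=a(\x)+\eta$. The set $S_\tau(\x)$ lies in $\B[\x,a(\x)]$ and in each $\B[\z_k,r_k]$, $k\in\tau$. Add to it an $n$-dimensional ball of radius $\eta$ parallel to $A$. The resulting set has volume $\omega_n\eta^nV_{d-n}(S_\tau(\x))$ and lies in $E_\tau\cap\B[\x,b]\cap\bigcap_{k\in\tau}\B[\z_k,r_k+\eta]$. This is an intersection of at most $m+1\le d+1$ balls centered in $E_\tau$, and $T$ contracts their centers. So Gromov's theorem gives
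\[
\omega_n\eta^n\,V_{d-n}\big(S_\tau(\x)\big)\le V_d\Big(\B[T\x,b]\cap\bigcap_{k\in\tau}\B[\q_k,r_k+\eta]\Big).
\]
The sets on the right lie in one and the same $\Ee^d$, and each point belongs to at most $2^m$ of them. Therefore
\begin{equation}\label{transfer}
\omega_n\eta^n\sum_{\tau\ne\emptyset}V_{d-n}\big(S_\tau(\x)\big)\le2^mV_d(Y),\qquad\text{where }\ Y:=\B[T\x,b]\cap\bigcup_{k\notin I}\B[\q_k,r_k+\eta].
\end{equation}

Note that $b^2\le a(\x)^2+3\eta$ and $\eps^2/16>6\eta$. If $|\x-\x_0|\ge\frac\eps2$, then (\ref{decay}) gives $b^2\le a_0^2-3\eta$. If $|\x-\x_0|<\frac\eps2$, then $|T\x-\q_k|>r_k+\frac\eps2$ for all $k\notin I$, so Lemma~\ref{far} applies, and $b^2-\eps^2/16\le a_0^2-3\eta$. In either case
\begin{equation}\label{Y}
V_d(Y)\le m\,\omega_d(a_0^2-3\eta)_+^{d/2}\le m\,\omega_d\,a_0^d(1-\eta)^{3d/2}.
\end{equation}
Now combine (\ref{fub})--(\ref{Y}), and use $\omega_d\le\omega_n\omega_{d-n}$, $m2^m\le4^m$, and (\ref{const}):
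\[
\sum_{\tau\ne\emptyset}u(\tau)\le4^m\eta^{-n}\omega_{d-n}\,a_0^d(1-\eta)^{3d/2}V_{n-1}(F)\le(2/\eta)^{2m}(1-\eta)^d\,u(\emptyset)\le u(\emptyset).
\]
By (\ref{split}), $W_{ij}\ge0$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Decreasing the radii $r_i$ preserves the hypothesis, and both sides of (\ref{KP}) are continuous in the radii. So we may assume that the formula of Lemma~\ref{deriv} holds. Since $d_{ij}'\ge0$, Lemma~\ref{core} shows that the continuous function $U$ has a nonnegative derivative outside a finite set. Thus $U(0)\le U(1)$, which is (\ref{KP}).

\section{Proof of Theorem~\ref{sep}}

We may assume that $r=1$. The following function is used here and in the next section.

\begin{definition}
Let $L(t,\rho)$ be the volume of the intersection of two balls of radius $\rho$ in $\Ee^d$ whose centers are at distance $t$, and let $\ell(t):=L(t,1)/\omega_d$.
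\end{definition}

The function $\ell$ is nonincreasing and vanishes for $t\ge2$. For $0\le t<2$ and $h:=1-t^2/4$ we have
\[
\ell(t)=\frac{2\omega_{d-1}}{\omega_d}\int_{t/2}^1(1-z^2)^{\frac{d-1}2}dz=\frac{\omega_{d-1}}{\omega_d}\,h^{\frac{d+1}2}\int_0^1\frac{y^{\frac{d-1}2}}{\sqrt{1-hy}}\,dy.
\]
Moreover, $\omega_d\le2\omega_{d-1}$, and the intersection of the two balls lies in a ball of radius $\sqrt h$. Hence
\begin{equation}\label{lens}
\frac{h^{(d+1)/2}}{d+1}\le\ell(t)\le h^{d/2},\qquad\text{and}\qquad\frac{\ell(t)}{h^{(d+1)/2}}\ \text{ is increasing in }h.
\end{equation}

\subsection{Proof of (i) in Theorem~\ref{sep}}

Choose $0<\eps\le1$ with $2(1+\eps)^2<\lambda^2$. If $n$ of the points $\q_i$ lie in $\B[\y,1+\eps]$, then summing over these points gives
\[
n(1+\eps)^2\ge\sum_i|\q_i-\y|^2\ge\frac1n\sum_{i<j}|\q_i-\q_j|^2\ge\frac{n-1}2\lambda^2 .
\]
So the multiplicity of the balls $\B[\q_i,1+\eps]$ is at most $\lambda^2/(\lambda^2-2(1+\eps)^2)$. This number depends on $\lambda$ only, and Theorem~\ref{main} applies once $d$ is large.

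\subsection{Proof of (ii) in Theorem~\ref{sep}}

We use the bound of Kabatiansky and Levenshtein \cite{KaLe}: for fixed $0<\varphi\le\frac\pi3$, a subset of $\Ss^{d-1}$ with all angular distances at least $\varphi$ has at most $\big(2^{-0.599}/\sin\frac\varphi2+o(1)\big)^d$ points as $d\to\infty$.

\begin{lemma}\label{KL}
Let $\sqrt2\le\lambda<2$ and let $d$ be large in terms of $\lambda$. If the points of $P\subset\Ee^d$ are at least $\lambda$ apart, then for every $i$
\[
\sum_{j\ne i}\ell(|\p_i-\p_j|)\le\big(1.75\,(1-\lambda^2/4)\big)^{d/2}.
\]
\end{lemma}

\begin{proof}
Divide $[\lambda,2]$ into finitely many intervals $[t,t+\delta]$, where $\delta$ is small and independent of $d$. If two points of $P$ have distances in $[t,t+\delta]$ from $\p_i$ and subtend the angle $\varphi$ at $\p_i$, then $\lambda^2\le\delta^2+4(t+\delta)^2\sin^2\frac\varphi2$. By the bound just quoted and (\ref{lens}), this interval contributes at most
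\[
\Big(2^{0.401}\,\frac{t+\delta}{\sqrt{\lambda^2-\delta^2}}\sqrt{1-t^2/4}+o(1)\Big)^d
\]
to the sum. The function $t\sqrt{1-t^2/4}$ decreases on $[\sqrt2,2]$, and $2^{0.802}<1.75$. So the claim follows if $\delta$ is small enough.
\end{proof}

Put $\lambda_0:=\sqrt{2.04}$. Since $1.75\,(1-1.7^2/4)<0.486$ and $1-\lambda_0^2/4=0.49$, Lemma~\ref{KL} and (\ref{lens}) provide a $d_1\ge d(\lambda_0)$ such that, for $d\ge d_1$, every set $P$ as in (ii) satisfies
\begin{equation}\label{small}
\sum_{j\ne i}\ell(|\p_i-\p_j|)\le\ell(\lambda_0)\qquad\text{for all }i.
\end{equation}
We proceed by induction on $N$, the case $N=1$ being trivial. If the points of $Q$ are at least $\lambda_0$ apart, then (i) applies. Otherwise $|\q_i-\q_j|<\lambda_0$ for some $i\ne j$, and we delete the $i$th ball from both families. The left side of (\ref{KP}) drops by at most $(1-\ell(\lambda_0))\omega_d$. By (\ref{small}), the right side drops by at least this amount. The remaining balls satisfy (\ref{KP}) by induction, and (ii) follows.

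\section{Proof of Theorem~\ref{unif}}

Throughout this section $d$ exceeds a sufficiently large absolute constant. We scale the separating value to $\sqrt2$. For $r\le1/\sqrt2$ the balls about $P$ do not overlap, and there is nothing to prove. The case $r\ge1$ is contained in the result of \cite{ABPR} quoted in the Introduction, and the case $N\le d+1$ is contained in \cite{BeCo}. So let
\[
1/\sqrt2<r<1\qquad\text{and}\qquad N\ge d+2 .
\]
By shrinking $Q$ slightly and perturbing it, we may also assume that its points are distinct.

\begin{definition}
For a finite set $X\subset\Ee^d$, its overlap at radius $\rho$ is
\[
O(X,\rho):=|X|\,\omega_d\rho^d-V_d\Big(\bigcup_{\x\in X}\B[\x,\rho]\Big).
\]
We put $f(X):=O(X,1)/\omega_d$ and $\ell_0:=\ell(\sqrt2)$.
\end{definition}

We have to show that $O(Q,r)\ge O(P,r)$. We first reduce this to the inequality
\begin{equation}\label{goal}
f(Q)\ge\sum_{i<j}\ell(|\p_i-\p_j|),
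\end{equation}
which does not involve $r$. Inequality (\ref{goal}) is false when $P=Q$ is a regular simplex with at least three vertices, so its proof has to use $N\ge d+2$.

\subsection{Reduction to one radius}

The next lemma rests on the argument behind the Bishop--Gromov inequality.

\begin{lemma}\label{BG}
If the finite set $X\subset\Ee^d$ has diameter at most $t$, where $t>0$, then $O(X,\rho)/L(t,\rho)$ is nonincreasing for $\rho>t/2$.
\end{lemma}

\begin{proof}
Let $\mu$ be the surface measure on $\Ss^{d-1}$, let $c(\alpha)$ be the measure of a cap of angular radius $\alpha$, and let $C_\alpha$ be the open $\alpha$-neighborhood of a set $C\subseteq\Ss^{d-1}$. Then $\mu(C_\alpha)/c(\alpha)$ is nonincreasing in $\alpha\in(0,\pi]$. Indeed, if $C$ is finite, integrate in polar coordinates over the spherical Voronoi cell of each point of $C$, and note that $c(\min\{\alpha,\beta\})/c(\alpha)$ is nonincreasing in $\alpha$ for each $\beta$. For general $C$, pass to the limit along an increasing sequence of finite subsets whose union is dense in $C$.

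For $\x_i,\x_j\in X$, $i\ne j$, let $h_{ij}:=|\x_j-\x_i|/2\le t/2$, and let $\e_{ij}$ be the unit vector in the direction of $\x_j-\x_i$. Let $G_i(\rho)$ be the set of $\uu\in\Ss^{d-1}$ with $\rho\langle\uu,\e_{ij}\rangle>h_{ij}$ for some $j\ne i$. These are the directions for which $\x_i+\rho\uu$ lies outside the Voronoi cell of $\x_i$. Put $\alpha(\rho):=\arccos\frac t{2\rho}$ for $\rho>t/2$, and $\alpha(\rho):=0$ otherwise. Decomposing the union by the Voronoi cells gives
\begin{equation}\label{shell}
O(X,R)=\int_0^R\rho^{d-1}\sum_i\mu(G_i(\rho))\,d\rho,\qquad L(t,R)=2\int_0^R\rho^{d-1}c(\alpha(\rho))\,d\rho .
\end{equation}

Let $t/2<\rho_1<\rho_2$, and let $C$ be the union over $j$ of the closed caps with centers $\e_{ij}$ and radii $\arccos(h_{ij}/\rho_1)-\alpha(\rho_1)\ge0$. Then $G_i(\rho_1)=C_{\alpha(\rho_1)}$. Since $\frac{\partial}{\partial\rho}\arccos\frac h\rho$ increases with $h$, we also have $G_i(\rho_2)\subseteq C_{\alpha(\rho_2)}$. Hence the ratio of the two integrands in (\ref{shell}) is nonincreasing for $\rho>t/2$, while the second integrand vanishes for $\rho\le t/2$. The ratio of the integrals is therefore nonincreasing.
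\end{proof}

Put $\theta:=L(\sqrt2,r)/L(\sqrt2,1)$. Lemma~\ref{BG} gives $O(Q,r)\ge\theta\,O(Q,1)$. It also gives $L(t,r)\le\theta L(t,1)$ for $t\ge\sqrt2$: this is trivial if $t\ge2r$, and otherwise we apply the lemma to two points at distance $\sqrt2$. So (\ref{goal}) implies
\[
O(P,r)\le\sum_{i<j}L(|\p_i-\p_j|,r)\le\theta\sum_{i<j}L(|\p_i-\p_j|,1)\le\theta\,O(Q,1)\le O(Q,r),
\]
as required. We will deduce (\ref{goal}) from the following estimate.

\begin{proposition}\label{prop}
If $Q\subset\Ee^d$ has $N$ points and diameter at most $\sqrt2$, and $d+2\le N\le2\cdot1.8^{d/2}$, then $f(Q)\ge\binom N2\ell_0$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop} for $N\le1.25^{d/2}$}

\begin{lemma}\label{step}
Let $X\subset\Ee^d$ have $n+1$ points and diameter at most $\sqrt2$, where $1\le n\le1.25^{d/2}$. Then one of the unit balls centered in $X$ has a fraction of at least $n\ell_0(1-0.99^d)$ of its volume covered by the others. If $n\ge d+1$, then the same holds with the fraction $n\ell_0(1+d^{-3})$.
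\end{lemma}

\begin{proof}
If two points have squared distance at most $1.49$, then by (\ref{lens}) either ball covers a fraction of at least $1.255^{(d+1)/2}\ell_0\ge2n\ell_0$ of the other. So we may assume that all squared distances in $X$ lie in $[1.49,2]$.

Put $\delta:=\frac1{d+2}$, and call a pair of points \emph{short} if its squared distance is at most $2(1-\delta)$. Any $d+2$ points of $X$ contain a short pair. Indeed, they satisfy a nontrivial relation $\sum c_i\x_i=\mathbf 0$, $\sum c_i=0$. Then $\sum_{i,j}c_ic_j|\x_i-\x_j|^2=0$, so the numbers $\Delta_{ij}:=2-|\x_i-\x_j|^2\ge0$ satisfy
\[
2\sum_ic_i^2=-\sum_{i\ne j}c_ic_j\Delta_{ij}\le(d+2)\max_{i\ne j}\Delta_{ij}\sum_ic_i^2 .
\]
Choose $\x_0\in X$ that lies in the largest number $n'$ of short pairs, and call the other points $\x_1,\dots,\x_n$. If $n\ge d+1$, then averaging over the $(d+2)$-element subsets of $X$ shows that $n'\ge n/\binom{d+2}2$.

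Move $\x_j$ away from $\x_0$ along their common line to the point $\y_j$ with $|\y_j-\x_0|^2=2(1-\delta)$ if the pair $\{\x_0,\x_j\}$ is short, and $|\y_j-\x_0|^2=2$ otherwise. Since $\x_j$ lies between $\x_0$ and $\y_j$, the set $K_j:=\B[\x_0,1]\cap\B[\y_j,1]$ is contained in $\B[\x_j,1]$. We have $V_d(K_j)\ge\omega_d\ell_0$ for all $j$. For a short pair, (\ref{lens}) improves this by the factor $(1+\delta)^{(d+1)/2}\ge\frac43$.

The function $(A+B-1.49)/(2\sqrt{AB})$ increases in both variables on $[1.49,2]^2$. So for $j\ne k$ the cosine of the angle $\x_j\x_0\x_k$ is at most $1-1.49/4$, and consequently $|\y_j-\y_k|^2\ge1.49(1-\delta)$. Let $\y:=0.4\,\x_0+0.3\,\y_j+0.3\,\y_k$. Every $\uu\in K_j\cap K_k$ satisfies
\begin{align*}
1&\ge0.4|\uu-\x_0|^2+0.3|\uu-\y_j|^2+0.3|\uu-\y_k|^2\\
&=|\uu-\y|^2+0.12|\y_j-\x_0|^2+0.12|\y_k-\x_0|^2+0.09|\y_j-\y_k|^2\ \ge\ |\uu-\y|^2+0.6141(1-\delta).
\end{align*}
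Thus $V_d(K_j\cap K_k)\le0.39^{d/2}\omega_d$. By (\ref{lens}) and $2\cdot1.25\cdot0.39<0.99^2$, we have $\binom n2\,0.39^{d/2}\le0.99^dn\ell_0$. Bonferroni's inequality now gives
\[
\frac1{\omega_d}V_d\Big(\bigcup_{j=1}^nK_j\Big)\ge\Big(n+\frac{n'}3\Big)\ell_0-0.99^dn\ell_0 ,
\]
and both claims follow.
\end{proof}

Deleting a point from $X$ lowers $f(X)$ by exactly the covered fraction of its ball. We delete the points of $Q$ one at a time, choosing each by Lemma~\ref{step}. Since $N-1\ge d+1$, we obtain
\[
\frac{f(Q)}{\ell_0}\ge\sum_{n=1}^{N-1}n-0.99^d\sum_{n=1}^dn+\frac{d+1}{d^3}\ge\binom N2 .
\]

\subsection{Proof of Proposition~\ref{prop} for $N>1.25^{d/2}$}

Here we use a volume argument of the kind behind Shannon's sphere-packing bound \cite{Sh}. By Jung's theorem, $Q\subset\B[\oo,1]$ for some $\oo\in\Ee^d$. Put
\[
w:=\Big(\frac N{16d}\Big)^{2/d}\in[1.24,1.8]\qquad\text{and}\qquad\rho^2:=4\Big(1-\frac1w\Big)\in\Big[\frac12,2\Big].
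\]
The volume of $\B[\q,1]\cap\B[\oo,\rho]$ is nonincreasing in $|\q-\oo|$. When $|\q-\oo|=1$, this intersection contains a cone with apex $\oo$ and height $\rho^2/2$ over a $(d-1)$-dimensional ball of radius $\rho\sqrt{1-\rho^2/4}=\rho/\sqrt w\le1$. Hence for every $i$
\[
V_d\big(\B[\q_i,1]\cap\B[\oo,\rho]\big)\ge\frac{\omega_{d-1}\rho^2}{2d}\Big(\frac\rho{\sqrt w}\Big)^{d-1}\ge\frac{\omega_d}{8d}\Big(\frac\rho{\sqrt w}\Big)^d=\frac{2\omega_d\rho^d}N .
\]
The overlap $O(Q,1)$ is the integral of $(k(\x)-1)_+$, where $k(\x)$ counts the balls $\B[\q_i,1]$ that contain $\x$. Integrating only over $\B[\oo,\rho]$ gives $f(Q)\ge2\rho^d-\rho^d=\rho^d$. On the other hand, (\ref{lens}) gives
\[
\binom N2\ell_0\le128\,d^2\,(w^2/2)^{d/2}.
\]
Now $8(w-1)-w^3=(2-w)(w^2+2w-4)$ is positive on $(\sqrt5-1,2)$, which contains $[1.24,1.8]$. So the ratio $\rho^2/(w^2/2)=8(w-1)/w^3$ exceeds an absolute constant greater than $1$. For large $d$ it follows that $f(Q)\ge\binom N2\ell_0$, and Proposition~\ref{prop} is proved.

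\subsection{Proof of (\ref{goal})}

Each term on the right side of (\ref{goal}) is at most $\ell_0$, so for $N\le2\cdot1.8^{d/2}$ the inequality follows from Proposition~\ref{prop}.

For larger $N$, let $M:=\lceil1.8^{d/2}\rceil$ and let $X$ be a uniformly random $M$-element subset of $Q$. A point covered by the unit balls about $Q$ is covered by those about $X$ with probability at least $M/N$. Hence $f(Q)/N$ is at least the expected value of $f(X)/M$. By Proposition~\ref{prop} and (\ref{lens}),
\[
f(Q)\ge\frac N2(M-1)\ell_0\ge\frac N2\cdot0.875^{d/2},
\]
because $1.8/2>0.875$. By Lemma~\ref{KL} with $\lambda=\sqrt2$, the right side of (\ref{goal}) is at most $\frac N2\cdot0.875^{d/2}$. This proves (\ref{goal}) and completes the proof of Theorem~\ref{unif}.

\begin{thebibliography}{99}

\bibitem{Al} R. Alexander, Lipschitzian mappings and total mean curvature of polyhedral surfaces. I, \emph{Trans. Amer. Math. Soc.} 288 (1985), 661--678.

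\bibitem{ABPR} A. Arman, A. Bondarenko, A. Prymak, and D. Radchenko, The Kneser--Poulsen conjecture for $d+5$ balls and uniform contractions, arXiv:2611.41086 (2026).

\bibitem{Be17} K. Bezdek, From $r$-dual sets to uniform contractions, arXiv:1704.08290 (2017).

\bibitem{Be20} K. Bezdek, On uniform contractions of balls in Minkowski spaces, \emph{Mathematika} 66 (2020), 448--457.

\bibitem{Be26} K. Bezdek, Notes on uniform contractions of congruent balls, arXiv:2602.15352 (2026).

\bibitem{BeCo} K. Bezdek and R. Connelly, Pushing disks apart -- the Kneser--Poulsen conjecture in the plane, \emph{J. Reine Angew. Math.} 553 (2002), 221--236.

\bibitem{BeNa} K. Bezdek and M. Nasz\'odi, The Kneser--Poulsen conjecture for special contractions, \emph{Discrete Comput. Geom.} 60 (2018), 967--980.

\bibitem{Cs} B. Csik\'os, On the volume of the union of balls, \emph{Discrete Comput. Geom.} 20 (1998), 449--461.

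\bibitem{Go} I. Gorbovickis, Kneser--Poulsen conjecture for a small number of intersections, \emph{Contrib. Discrete Math.} 9 (2014); arXiv:1006.0529.

\bibitem{Gr} M. Gromov, Monotonicity of the volume of intersection of balls, in: \emph{Geometrical Aspects of Functional Analysis}, Lecture Notes in Math. 1267, Springer, 1987, 1--4.

\bibitem{KaLe} G. A. Kabatiansky and V. I. Levenshtein, Bounds for packings on a sphere and in space, \emph{Problems Inform. Transmission} 14 (1978), 1--17.

\bibitem{Ki} M. D. Kirszbraun, \"Uber die zusammenziehende und Lipschitzsche Transformationen, \emph{Fund. Math.} 22 (1934), 77--108.

\bibitem{Kn} M. Kneser, Einige Bemerkungen \"uber das Minkowskische Fl\"achenmass, \emph{Arch. Math.} 6 (1955), 382--390.

\bibitem{Po} E. T. Poulsen, Problem 10, \emph{Math. Scand.} 2 (1954), 346.

\bibitem{Sh} C. E. Shannon, Probability of error for optimal codes in a Gaussian channel, \emph{Bell System Tech. J.} 38 (1959), 611--656.

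\bibitem{WuPe} P. Wu and Q. Peng, The Kneser--Poulsen volume inequalities for $d+4$ balls, arXiv:2612.00056 (2026).

\end{thebibliography}

\end{document}
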